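\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Exact travelling solitons in a discrete molecular chain with saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Davydov's molecular chain, with linear or quadratic exciton--phonon coupling, carries exact, exponentially localized travelling solitons. No continuum approximation or truncation is made. A subsonic pulse on the lattice resonates with both an exciton wave and a phonon, so two radiation amplitudes must vanish together. We cancel both by repeated doubling of pulses. This gives infinitely many small subsonic solitons whenever the sound velocity lies between $1$ and $4.603\ldots$ times the maximal exciton group velocity, a range that contains the $\alpha$-helix. When this ratio is below $1$ we obtain a continuous family of supersonic solitons, so the sound velocity is not a limiting velocity on the lattice.
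\end{abstract}

\maketitle

\section{Introduction}

The energy released by ATP hydrolysis has to be carried along a protein over many peptide groups. Davydov suggested that a quantum of the amide-I vibration does this by deforming the nearby hydrogen bonds and travelling with the deformation as a soliton \cite{DK,Scott}. His model is a lattice system, but its solitons are usually derived after the lattice has been replaced by a continuum. Aguero, Garc\'{\i}a-Salcedo, Socorro and Villagran \cite{AGSV} follow this route for a chain with quadratic exciton--phonon coupling. They obtain a nonlinear Schr\"odinger equation (NSE) with saturation and truncate it to the cubic--quintic NSE. Under zero boundary conditions they find bell solitons, with the sound velocity as limiting velocity.

The continuum limit hides an obstacle. On the lattice a subsonic pulse resonates with a linear exciton wave and with a short phonon, and it can be expected to emit both. A true soliton requires two radiation amplitudes to vanish simultaneously, and neither is visible at any order of the long wave expansion.

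Moving pulses in discrete exciton--phonon chains have been studied numerically and by approximate methods, see for example \cite{Scott,CCV,LeM}. LeMesurier \cite{LeM} found that the pulses launched in the $\alpha$-helix are described by an NSE with third order dispersion. Pelinovsky and Rothos \cite{PR} had derived such a normal form for the discrete NSE near its maximal group velocity, and we use their choice of bifurcation point. For the third order NSE, the radiation of a single hump and the formation of bound states are known from formal asymptotics and numerics \cite{WCL,Klauder,CA}. Radiationless waves of Schr\"odinger lattices are studied in \cite{MCKC,OB,PMC}, by numerics, by formal asymptotics, or under numerically checked hypotheses. For ordinary differential equations with one oscillatory mode, Mielke, Holmes and O'Reilly \cite{MHO} showed how a homoclinic orbit generates multi-pulse orbits; later work includes \cite{JBL,BGP,BGLP}. We know of no existence proof for travelling solitons of the discrete Davydov chain.

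Here we give such a proof. It extends the doubling idea of \cite{MHO} to two radiation channels of very different wavelengths, and it needs no asymptotic formula for either radiation amplitude. Section II presents the model and the result. Section III reduces the travelling wave problem exactly to a perturbed third order NSE coupled to one phonon mode. The solitons are constructed in Section IV, and Section V discusses the scope of the result.

\section{Davydov's model}

Let $\psi_n$ be the excitation amplitude at site $n$, with $\sum|\psi_n|^2=1$, and let $\rho_n$ be the contraction of the $n$-th bond. After a site independent phase is removed, the lattice equations of \cite{AGSV} are
\begin{align*}
i\hbar\dot\psi_n&=-J(\psi_{n+1}+\psi_{n-1})-\chi\Big(\rho_n+\frac{\gamma}{2R}\rho_n^2\Big)\psi_n,\\
M\ddot\rho_n&=\Delta\Big[w\rho_n-\chi\Big(1+\frac{\gamma}{R}\rho_n\Big)|\psi_n|^2\Big].
\end{align*}
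Here $\Delta f_n=f_{n+1}-2f_n+f_{n-1}$, $J$ is the resonant interaction, $M$ the molecular mass, $w$ the spring constant, $R$ the spacing and $\chi$ the coupling. The parameter $\gamma$ causes the saturation, and $\gamma=0$ is the standard Davydov--Scott chain.

We measure $t$, $\rho$, $\psi$ in the units $\hbar/J$, $J/\chi$, $\sqrt{wJ}/|\chi|$. Then
\begin{equation}
i\dot\psi_n+\psi_{n+1}+\psi_{n-1}+W(\rho_n)\psi_n=0,\qquad
\ddot\rho_n=c^2\Delta\big[\rho_n-W'(\rho_n)|\psi_n|^2\big],
\label{chain}
\end{equation}
where
\[
W(\rho)=\rho+\frac g2\rho^2,\qquad g=\frac{\gamma J}{\chi R},\qquad
c=\frac{\hbar}{J}\sqrt{\frac wM},\qquad
\mathcal N=\sum_n|\psi_n|^2=\frac{\chi^2}{wJ}.
\]
The sound velocity is $c$ and the maximal exciton group velocity is $2$.

By a \emph{soliton} we mean a nonzero solution of (\ref{chain}) of the form
\[
\psi_n=e^{i(qn+\Omega t)}\phi(\xi),\qquad \rho_n=\rho(\xi),\qquad \xi=n-vt,\quad v>0,
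\]
with $\phi$ and $\rho$ decaying exponentially as $\xi\to\pm\infty$. Put $\Lambda(\xi)=\max(1-|\xi|,0)$, so that $\Delta=\partial^2\Lambda*$. It suffices to solve
\begin{equation}
\ell(\partial)\phi=-W(\rho)\phi,\qquad v^2\rho=c^2\Lambda*\sigma,
\label{profile}
\end{equation}
where
\[
\ell(p)=2\cosh(p+iq)-ivp-\Omega,\qquad \sigma=\rho-\mathcal M,\qquad \mathcal M=W'(\rho)|\phi|^2 .
\]
Since $\sum_n\Lambda(\xi+n)=1$, the sum $\sum_n\rho_n$ is then constant in time. The molecular velocities $-\sum_{l\le n}\dot\rho_l$ therefore decay at both ends, and the energy is finite.

A phonon of wave number $k$ is resonant when $|\sin(k/2)/(k/2)|=v/c$. We define
\[
c_{\max}=\frac{2}{\max_{y\ge\pi}|\sin y/y|}=9.206\ldots,\qquad m_0=\frac{c^2}{c^2-4}.
\]
For $v$ near $2$ there is exactly one resonant $k>0$ if $2<c<c_{\max}$, and none if $c<2$.

\begin{theorem}
There are a number $\lambda_*>2$ and a nonzero, exponentially decaying solution $\varphi_*$ of
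\begin{equation}
(\partial_x^2-1)(\partial_x-i\lambda)\varphi=2i\lambda|\varphi|^2\varphi
\label{tnse}
\end{equation}
with $\lambda=\lambda_*$, such that the following holds for every $g\in\mathbb R$.

(a) If $2<c<c_{\max}$, the chain (\ref{chain}) has a subsonic soliton for each member of a sequence $\epsilon=\epsilon_j\to0^+$.

(b) If $0<c<2$, it has a supersonic soliton for every sufficiently small $\epsilon<0$. The velocities fill an interval $(v_0,2)$ and the norms fill an interval $(0,\mathcal N_0)$.

In both cases $\phi(\xi)=(2\lambda_*\epsilon^3/3m_0)^{1/2}[\Phi(\epsilon\xi)+o(1)]$ uniformly. Here $\Phi=\varphi_*$ ($n_0=1$) or, possibly in case (a), $\Phi$ is a sum of two distant copies of $\varphi_*$ with constant phase factors ($n_0=2$). Moreover
\begin{equation}
v=2-\frac{\lambda_*^2-3}{9}\,\epsilon^2+o(\epsilon^2),\qquad
\mathcal N=\frac{2n_0\lambda_*}{3|m_0|}\|\varphi_*\|_{L^2}^2\,\epsilon^2+o(\epsilon^2).
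\label{asym}
\end{equation}
\end{theorem}

The usual $\alpha$-helix values $J=1.55\times10^{-22}$ J, $w=13$ N/m and $M=1.9\times10^{-25}$ kg \cite{GG} give $c\approx5.6$, which belongs to case (a).

\section{Third order NSE with a phonon mode}

We treat case (a). In case (b) the phonon poles and the variables $Z$, $Y$, $C$ below are simply absent.

\subsection{Exact reduction}

For small real $\alpha,\epsilon$ we choose
\[
q=\frac\pi2-\alpha,\qquad v=2\cos\alpha\,\frac{\sinh\epsilon}{\epsilon},\qquad \Omega=2\sin\alpha\cosh\epsilon .
\]
Writing $O_j$ for terms of order at least $j$ in the small quantities, we have
\[
\ell(p)=2\sin\alpha\,(\cosh p-\cosh\epsilon)+2i\cos\alpha\Big(\sinh p-p\frac{\sinh\epsilon}{\epsilon}\Big)
=(p^2-\epsilon^2)\Big(\alpha+\frac{ip}{3}+O_3\Big).
\]
At $\alpha=\epsilon=0$ the only imaginary zero of $\ell$ is the triple zero $p=0$, and $|\ell|$ grows linearly along vertical lines. Hence, for small parameters, $\ell$ has exactly three zeros in a fixed strip around the imaginary axis. Since $\ell(-\bar p)=\overline{\ell(p)}$, they are $\pm\epsilon$ and $i\kappa$, with $\kappa=3\alpha+O_3$ real. We take $(\epsilon,\kappa)$ as parameters. Then
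\begin{equation}
v=2-\kappa^2/9+\epsilon^2/3+O_4 .
\label{speed}
\end{equation}

The second equation of (\ref{profile}) reads $\rho=m(\partial)\mathcal M$, where
\[
m(p)=1+\frac1{d(p)},\qquad d(p)=\frac{c^2}{v^2}\Big(\frac{\sinh(p/2)}{p/2}\Big)^2-1 .
\]
In a narrow strip $d$ has only the simple zeros $\pm ik$, with $0<k<2\pi$. Let $1/r<0$ be the derivative of $y\mapsto d(iy)$ at $y=k$. We separate the poles:
\[
\frac1{\ell(p)}=\frac{-3i\,\varpi(p)}{(p^2-\epsilon^2)(p-i\kappa)}+\hat G(p),\qquad
m(p)=\frac{ir}{p-ik}-\frac{ir}{p+ik}+\hat H(p).
\]
Here $\varpi$ is a quadratic polynomial, analytic in the parameters, with $\varpi(0)=1$ when they vanish. The functions $\hat G$ and $\hat H$ are holomorphic in the strip, with $\hat G=\mathrm{const}/(p+1)+O(|p|^{-2})$ and $\hat H=O(|p|^{-2})$. They are thus the symbols of kernels $G$, $H$ that decay exponentially, uniformly and smoothly in the parameters. Equations (\ref{profile}) follow from
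\begin{equation}
\begin{aligned}
(\partial^2-\epsilon^2)(\partial-i\kappa)A&=3iW(\rho)\phi,&\qquad \phi&=\varpi(\partial)A-G*(W(\rho)\phi),\\
Z'&=ikZ+ir\mathcal M,& \rho&=2\re Z+H*\mathcal M .
\end{aligned}
\label{split}
\end{equation}

We now apply the centre manifold construction, as in \cite{IK,FS}. With $\mathbf A=(A,A',A'')$, $\mathbf w=(\mathbf A,Z)$ and $\mathbf y=(\phi,\rho)$, system (\ref{split}) has the form
\[
\mathbf w'=\mathsf L\mathbf w+\mathsf E\,\mathbf n(\mathbf y),\qquad
\mathbf y=\Pi\mathbf w+\mathcal G*\mathbf n(\mathbf y),\qquad \mathbf n=O(|\mathbf y|^2).
\]
Equivalently,
\begin{equation}
\mathbf y=\Pi e^{\mathsf L\xi}\mathbf w(0)+\mathcal K\mathbf n(\mathbf y),\qquad
\mathcal K\mathbf f=\Pi\int_0^\xi e^{\mathsf L(\xi-t)}\mathsf E\,\mathbf f(t)\,dt+\mathcal G*\mathbf f .
\label{fix}
\end{equation}
Let $C_\varsigma$ be the space of continuous functions with norm $\sup e^{-\varsigma|\xi|}|\mathbf y|$. Fix a large integer $j$ and numbers $0<j\varsigma_1<\varsigma_2$ below the decay rate of $\mathcal G$. For small parameters, $\mathcal K$ is bounded on $C_\varsigma$ for $\varsigma_1\le\varsigma\le\varsigma_2$ and is smooth in the parameters. After $\mathbf n$ is cut off smoothly at a small value of $|\mathbf y|$, (\ref{fix}) is a uniform contraction on these spaces. Its fixed point is then a $C^j$ function of $(\mathbf w(0),\epsilon,\kappa)$ with values in $C_{\varsigma_2}$ \cite{VvG}.

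Write $\mathbf y(0)=\Psi(\mathbf w(0))$. Uniqueness and translation invariance give $\mathbf y(\xi)=\Psi(\mathbf w(\xi))$. Hence every small solution of the ordinary differential equation
\[
\mathbf w'=\mathsf L\mathbf w+\mathsf E\,\mathbf n(\Psi(\mathbf w)),\qquad \Psi(\mathbf w)=\Pi\mathbf w+O(|\mathbf w|^2),
\]
yields an exact solution of (\ref{profile}). By uniqueness this equation inherits the rotation $\mathbf A\to e^{i\theta}\mathbf A$ and the reversal $(A,Z)(\xi)\to(\bar A,\bar Z)(-\xi)$.

\subsection{Scaling}

The quadratic part of $\mathcal M$ is $|\varpi(\partial)A|^2$. Let $\mathcal D$ be differentiation of sesquilinear forms in $\mathbf A$ along the linear flow. It is nilpotent at zero parameters, so the equation $(\mathcal D-ik)h=ir|\varpi(\partial)A|^2$ has a unique solution $h$. The variable $Y=Z-h(\mathbf A)$ has the same symmetries as $Z$, and
\begin{equation}
Y'=ikY+O(|\mathbf w|^3),\qquad \rho=2\re Y+h_0(\mathbf A)+O(|\mathbf w|^3),
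\label{normal}
\end{equation}
with $h_0$ Hermitian. At zero parameters $(1,0,0)$ is a rest point of the linear flow. Thus $h(1,0,0)=-r/k$ and $h_0(1,0,0)=\hat H(0)-2r/k=m_0$.

We give $\epsilon$ the sign of $m_0$, let $\lambda$ range over a compact subinterval of $(2,\infty)$, and set
\begin{gather*}
\kappa=\lambda\epsilon,\qquad x=\epsilon\xi,\qquad a^2=\frac{2\lambda\epsilon^3}{3m_0},\qquad Y=\frac{m_0a^2}{2}\,C,\qquad \varphi=u+s+\frac B\lambda,\\
A=a\varphi,\qquad A'=a\epsilon(u-s+iB),\qquad A''=a\epsilon^2(u+s-\lambda B).
\end{gather*}
The remainders in (\ref{normal}) are even in $\mathbf A$. Since $\mathbf A=O(|\epsilon|^{3/2})$ and $Y=O(\epsilon^3)$, they are $O(\epsilon^6)$. Consequently
\[
\phi=a\big(\varphi+O(\epsilon)\big),\qquad \rho=m_0a^2\big(|\varphi|^2+\re C+O(\epsilon)\big).
\]
With derivatives taken in $x$, the reduced equation becomes
\begin{equation}
u'=u-\bar\tau N,\qquad s'=-s+\tau N,\qquad B'=i\lambda B-4i|\tau|^2N,\qquad C'=iKC+O(\epsilon^2),
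\label{sys}
\end{equation}
where
\[
\tau=\frac{\lambda}{2(\lambda-i)},\qquad K=\frac k\epsilon,\qquad N=2(|\varphi|^2+\re C)\varphi+O(\epsilon).
\]
The variables $B$ and $C$ are the amplitudes of the resonant exciton wave and of the resonant phonon. Put $z=(B,C)$ and $U=(u,s,z)$. The remainders are at least quadratic in $U$. Their bounds hold on bounded sets, together with their derivatives up to third order in $(U,\lambda)$. The reversal is $\mathcal R(u,s,z)=(\bar s,\bar u,\bar z)$, and rotations multiply $u,s,B$ by $e^{i\theta}$.

In case (a) we replace $\epsilon$ by the parameter $\delta=\kappa/k$, so that
\begin{equation}
K=\lambda/\delta .
\label{K}
\end{equation}
By the implicit function theorem $\epsilon/\delta$ is a smooth positive function of $(\lambda,\delta)$, and the bounds above are unchanged.

Dropping $C$ and the remainders from (\ref{sys}) gives the first order form of (\ref{tnse}). We call it the \emph{limit system} and consider it for all $\lambda>2$.

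\subsection{A first integral}

Define
\[
\mathcal B[f,h](\xi)=-ivf\bar h+\int_{\xi-1}^{\xi}\big(e^{iq}f(t+1)\bar h(t)-e^{-iq}f(t)\bar h(t+1)\big)\,dt .
\]
Its $\xi$-derivative is $\bar h\,\ell(\partial)f-f\,\overline{\ell(\partial)h}$. On solutions of (\ref{profile}), $\mathcal B[\phi,\phi]$ is therefore constant and $\partial_\xi\mathcal B[\phi_\xi,\phi]=-\rho_\xi\mathcal M=\rho_\xi(\sigma-\rho)$. Also $v^2\rho_\xi=c^2\int_0^1[\sigma(\xi+y)-\sigma(\xi-y)]\,dy$. It follows that
\[
I=\mathcal B[\phi_\xi-\epsilon\phi,\phi]+\frac{\rho^2}{2}-\frac{c^2}{v^2}\int_0^1\!\!\int_{\xi-y}^{\xi}\sigma(t)\sigma(t+y)\,dt\,dy
\]
is constant. It defines a smooth, rotation invariant, complex first integral of the reduced equation.

We find its quadratic part by inserting linear waves. For zeros $p,p'$ of $\ell$, the value of $\mathcal B[e^{p\xi},e^{p'\xi}]$ is $\ell'(p)$ if $p=-\bar p'$ and is zero otherwise. Up to factors $1+O(\epsilon)$, the exciton terms are
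\[
-2\epsilon\,\ell'(-\epsilon)\,a^2\bar us\simeq\frac{m_0a^4}{\tau}\,\bar us,\qquad
(i\kappa-\epsilon)\,\ell'(i\kappa)\,\frac{a^2|B|^2}{\lambda^2}\simeq\frac{a^2\epsilon^3(\lambda+i)(1+\lambda^2)}{3\lambda^2}\,|B|^2 .
\]
For $\rho=\sigma=2|Y|\cos k\xi$, averaging in $\xi$ gives the phonon term
\[
|Y|^2\Big(1-\frac{2c^2}{v^2}\int_0^1y\cos ky\,dy\Big)=-\frac kr|Y|^2 .
\]
The higher terms are even in $\mathbf A$, hence $O(\epsilon^6)=O(a^4)$. Dividing by the coefficient of $\bar us$, we obtain a first integral of (\ref{sys}),
\begin{equation}
\mathcal I=\bar us+Q(z)+\mathcal I_3(U),\qquad |\nabla\mathcal I_3|\lesssim|U|^2,
\label{int}
\end{equation}
uniformly in the parameters. The form $Q$ is a combination of $|B|^2$ and $|C|^2$, and as $\epsilon\to0$ it tends to
\begin{equation}
Q_0(z)=\frac14\Big(1+\frac i\lambda\Big)^2|B|^2+\nu\tau|C|^2,\qquad \nu=-\frac{km_0}{4r}>0 .
\label{Q}
\end{equation}
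In particular $\re Q\gtrsim|z|^2$. For the limit system, direct differentiation shows that (\ref{int}) is conserved with $Q=Q_0(B)$ and $\mathcal I_3=-\tau|\varphi|^4/2$.

\section{Soliton structures}

\subsection{Trivial boundary condition}

Both systems have the form $U'=\mathcal LU+\mathcal F(U)$, with $\mathcal L$ diagonal and $|\nabla\mathcal F|\lesssim|U|$ on bounded sets. We have $\|e^{\mathcal Lx}\|\le e^x$ for $x\ge0$, whatever the frequencies $\lambda$ and $K$. Hence
\begin{equation}
U(x)=e^x(1,0,0)+\int_{-\infty}^xe^{\mathcal L(x-y)}\mathcal F(U(y))\,dy
\label{volt}
\end{equation}
has a unique solution with $U=e^x(1,0,0)+O(e^{2x})$ as $x\to-\infty$, uniformly in the parameters. We call it the unstable orbit. It satisfies $\mathcal I=0$. For the limit system it is real analytic in $(x,\lambda)$.

A \emph{crossing} is a point of this orbit where $|u|=|s|\ne0$ and $(|u|^2-|s|^2)'\neq0$. After a translation and a rotation, the crossing lies at $x=0$ and $u(0)=\bar s(0)$. We then call
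\[
b=(b_1,b_2)=(\im B(0),\im C(0))
\]
its \emph{defect}. For the limit system $b=b_1$. Crossings persist under small changes of the parameters, and we always choose the rotation continuously. For the limit system the defect is analytic in $\lambda$.

If $b=0$, then $U(0)=\mathcal RU(0)$, so $U(x)=\mathcal RU(-x)$ and the orbit decays exponentially at both ends. \emph{A crossing of (\ref{sys}) with zero defect therefore gives a soliton}, provided the orbit stays in a fixed bounded set and $\epsilon$ is small.

As $\lambda\to\infty$ in the limit system, $u+s$ tends to a translate of $\sech x$, and $B\to0$ by the Riemann--Lebesgue lemma applied to (\ref{volt}). In this limit $|u|^2-|s|^2=\varphi\varphi'$, which has a simple zero at the top of the hump. So for large $\lambda$ there is a first crossing, with defect $b^{(0)}(\lambda)\to0$.

\subsection{Doubling of a pulse}

We consider three limits in which the defect of a crossing tends to zero:

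(i) the first crossing of the limit system, as $\lambda\to\infty$;

(ii) a crossing of the limit system, as $\lambda$ tends to a zero $\lambda_0$ of its defect;

(iii) the continuation of such a crossing to (\ref{sys}), as $(\lambda,\delta)\to(\lambda_0,0)$.

\noindent In the next statement $Q_0$ is evaluated at the limiting value of $\lambda$, and $b_2$ is omitted in (i) and (ii).

\begin{lemma}
In each case there is $\Gamma\in\mathbb C\setminus\{0\}$ with the following property. Near the limit, whenever $b\ne0$, the orbit has a later crossing at $x=T$, normalized by a rotation $e^{-i\theta}$, with defect $b^+$. These quantities are continuous in the parameters where $b\ne0$, and
\begin{gather}
T+i\theta=-\tfrac12\log Q_0(\Gamma b_1,2b_2)+\mathrm{const}+o(1),\label{T}\\
b_1^+=b_1\im\big(\Gamma e^{i(\lambda T-\theta)}\big)+o(|b|),\qquad b_2^+=2b_2\cos KT+o(|b|).\label{bplus}
\end{gather}
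On $[0,T]$ we have $U(x)=\mathcal RU(-x)+O(|b|)$ and $|U(x)|\lesssim e^{-x}$.
\end{lemma}

\emph{Proof.} Put $\beta=|b|$, $\tilde U(x)=\mathcal RU(-x)$ and $D=U-\tilde U$. Then $D(0)=(0,0,2ib)$. The solution $\tilde U$ has $\mathcal I=0$ and equals $\zeta e^{-x}(0,1,0)+O(e^{-2x})$, where $\zeta$ has a nonzero limit.

\emph{Step 1: bounded intervals.} On a fixed interval Gronwall's inequality gives $D=O(\beta)$. In case (i), $B$ enters $\mathcal F$ only through $B/\lambda$. Thus $D_B=2ibe^{i\lambda x}+o(\beta)$, and we set $\Gamma=2i$.

In cases (ii) and (iii), let $U_0$ be the homoclinic orbit at $\lambda_0$. Let $V$ solve the limit system linearized along $U_0$, with $V(0)=(0,0,2i)$. On a fixed interval,
\[
(D_u,D_s,D_B)=b_1V+o(\beta),\qquad D_C=2ib_2e^{iKx}+o(\beta).
\]
The second formula is immediate from (\ref{sys}). In the first, $D_C$ contributes $o(\beta)$ by the Riemann--Lebesgue lemma, since $K\to\infty$ and the coefficient of $D_C$ converges uniformly.

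The quantity $\nabla\mathcal I(U_0)\cdot V$ is constant. It vanishes because $B(0)$ and $\varphi(0)$ are real on $U_0$. For large $x$ this gives $|V_u|\lesssim e^{-x}(|V_s|+|V_B|)$. Since $|V'-\mathcal LV|\lesssim e^{-x}|V|$, the solution $V$ is bounded and
\[
\Gamma=\lim_{x\to\infty}e^{-i\lambda_0x}V_B(x)
\]
exists. Suppose $\Gamma=0$. Then $V$ decays. The decaying solutions form a real two dimensional space, so $V=\alpha_1U_0'+\alpha_2iU_0$ with $\alpha_1,\alpha_2$ real. But $V_u(0)=V_s(0)=0$. Applying the differential of $|u|^2-|s|^2$ at the crossing gives $\alpha_1=0$, and then $u(0)\ne0$ gives $\alpha_2=0$. This contradicts $V(0)\neq0$, so $\Gamma\ne0$.

\emph{Step 2: passage near the origin.} Fix $L$ and put $x_L=\log(1/\beta)+L$. We claim that $D=O(\beta)$ on $[0,x_L]$. Assume $|D|\le M_*\beta$ on $[0,x]$ with $x\le x_L$, and let $\omega(x)=e^{-x}+M_*\beta$. Then $|U|+|\tilde U|\lesssim\omega$ and $|D'-\mathcal LD|\lesssim\omega|D|$. The $s$ equation gives
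\begin{equation}
e^x|D_s|\lesssim M_*\beta\,(x_L+M_*e^L)=o(1).
\label{Ds}
\end{equation}
Hence $|s|\gtrsim e^{-x}$ for $x\ge X$, where $X$ is a fixed large number. Subtracting $\mathcal I(\tilde U)=0$ from $\mathcal I(U)=0$ and dividing by $s$, we obtain
\[
|D_u|\lesssim e^x|D_z|^2+e^x\omega^2|D|,\qquad e^x\omega^2\le2e^{-X}+o(1).
\]
With $E=|D_s|+|D_z|$ and $X$ large enough, this gives $|D|\lesssim E+e^xE^2$. The $s$ and $z$ equations now yield
\[
E(x)\lesssim\beta+\int_X^x\omega E\,dy+M_*^2\beta^2(x_L+M_*e^L).
\]
The last term is $o(\beta)$, and $\int\omega\le1+o(1)$. So $E\lesssim\beta$ and $|D|\lesssim(1+e^L)\beta$, with constants independent of $M_*$ once $\beta$ is small. Choosing $M_*$ large proves the claim by continuity.

\emph{Step 3: the new crossing.} Between any fixed $X'$ and $x_L$, the functions $e^{-i\lambda x}D_B$ and $e^{-iKx}D_C$ change by $O(\beta e^{-X'})+o(\beta)$. We combine this with Step 1 and (\ref{Ds}), and let $X'\to\infty$. In the window $|x-\log(1/\beta)|\le L$ we get
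\[
s=\zeta e^{-x}(1+o(1)),\qquad B=\Gamma b_1e^{i\lambda x}+o(\beta),\qquad C=2ib_2e^{iKx}+o(\beta).
\]
By (\ref{int}) and (\ref{Q}), $\bar us=-Q_0(\Gamma b_1,2b_2)(1+o(1))$, and this has exact order $\beta^2$. If $L$ is large, $|u|^2-|s|^2$ therefore changes sign in the window. Its derivative there is $2(|u|^2+|s|^2)+O(\beta^3)>0$, so the zero $T$ is unique and is a crossing. At $T$ we have $|s|^2=|\bar us|$ and $e^{2i\theta}=us/|s|^2$, which gives (\ref{T}). The logarithm is unambiguous since $\re Q_0>0$. Finally $b^+=(\im e^{-i\theta}B(T),\im C(T))$, which gives (\ref{bplus}). $\square$

\subsection{Solitons of the third order NSE}

\subsubsection{The single hump radiates}

We first exclude the possibility that $b^{(0)}$ vanishes identically. The argument uses a familiar principle: if there is no splitting, the perturbation series converges (compare \cite{BGLP}).

\begin{lemma}
The function $b^{(0)}$ does not vanish identically for large $\lambda$.
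\end{lemma}

\emph{Proof.} Suppose it does. Write $\eta=1/\lambda$, $\check f(x)=f(-x)$ and $S=\sech x$. For small $\eta>0$ the homoclinic profile $f=f(x,\eta)$ satisfies $\check f=\bar f$ and
\begin{equation}
(1-\partial^2)(1+i\eta\partial)f=2f^2\check f .
\label{f}
\end{equation}
It is $O(e^{-|x|})$ uniformly and tends to $S$ as $\eta\to0$. Setting $f(x,-\eta)=f(-x,\eta)$, we have such a solution for all small real $\eta$.

We continue $f$ to complex $\eta$. Let $\mathcal X$ be the Banach space of continuous functions that are $O(e^{x/2})$ for $x\le0$ and $O(e^{x/8})$ for $x\ge0$. For $f\in\mathcal X$ put $h=(1-\partial^2)^{-1}(2f^2\check f)$. Then $h,h',h''$ are $O(e^{7x/8})$ on the left and $O(e^{-x/4})$ on the right. Our solutions satisfy
\begin{equation}
f=h-i\eta h'+i\eta\int_{-\infty}^xe^{i(x-y)/\eta}h''(y)\,dy .
\label{ffix}
\end{equation}
For $\im\eta\le0$ the exponential is bounded by $1$. The right side is then a cubic map of $\mathcal X$ that differs from $h$ by $O(\eta)$. It is continuous in $\eta$, and holomorphic for $\im\eta<0$.

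At $\eta=0$, $f=S$, the linearization of (\ref{ffix}) is the identity minus a compact operator. The even part of a kernel element is a decaying zero mode of $1-\partial^2-6S^2$, and the odd part is one of $1-\partial^2-2S^2$. These zero modes are multiples of $S'$ and $S$ respectively, which have the wrong parity. So the linearization is invertible, and (\ref{ffix}) has a unique solution near $S$ on a closed lower half disc. It is continuous in $\eta$, holomorphic inside, and equal to our $f$ on the diameter. We extend it by $f(x,\eta)=f(-x,-\eta)$. By Morera's theorem $f(x,\cdot)$ is holomorphic in a fixed disc, with $|f|\lesssim e^{|x|/8}$.

For real $\eta$ and large $x$ we can also expand in $t=e^{-x}$. Substituting $f=\sum_{n\ge0}f_n(\eta)t^{2n+1}$ in (\ref{f}) gives
\begin{equation}
2n(n+1)\big[1-i(2n+1)\eta\big]f_n(\eta)=-\sum_{j_1+j_2+j_3=n-1}f_{j_1}(\eta)f_{j_2}(\eta)f_{j_3}(-\eta),\qquad f_0(0)=2 .
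\label{rec}
\end{equation}
For real $\eta$ the bracket has modulus at least $1$. By majorants the series converges, with a uniform bound, in a fixed complex disc in $t$. It represents $f$ by the uniqueness in (\ref{volt}).

We now use Bernstein's theorem on separate analyticity \cite{Bern}. Suppose a function on a product of two compact intervals extends holomorphically in each variable, the other being kept real, to fixed complex neighbourhoods and with a common bound. Then it is jointly holomorphic near the product. This applies to $tf$, which is even in $t$, on a small rectangle centred at $(t,\eta)=(0,0)$. Hence all the $f_n$ are holomorphic in one disc, and (\ref{rec}) holds there.

Take $\eta=-i/(2l+1)$, with $l$ so large that $P=f_0(\eta)f_0(-\eta)\ne0$. For $n<l$ the bracket in (\ref{rec}) is positive at both $\pm\eta$. By induction, $f_n(\pm\eta)$ is a positive multiple of $f_0(\pm\eta)(-P)^n$ for $n<l$. For $n=l$ the left side of (\ref{rec}) is zero, while all terms on the right are nonzero and have the same argument. This is a contradiction. $\square$

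\subsubsection{A transversal bound state}

\begin{lemma}
For some $\lambda_*>2$ the limit system has a crossing whose defect has a simple zero at $\lambda_*$.
\end{lemma}

\emph{Proof.} We first find an isolated zero. If $b^{(0)}$ has arbitrarily large zeros, they are isolated by Lemma 2. Otherwise Lemma 1(i) applies for all large $\lambda$. The phase $\lambda T-\theta$ is continuous and tends to infinity, so $b^+$ changes sign infinitely often by (\ref{bplus}). Being analytic, it has isolated zeros.

Let $b$ now be a defect with an isolated zero $\lambda_0>2$, and apply Lemma 1(ii). Again $\lambda T-\theta\to\infty$, so $b^+$ has zeros accumulating at $\lambda_0$. We show that they are simple. A dot denotes $\partial_\lambda$ at fixed $x$. By analyticity $|\dot b/b|\gtrsim|\lambda-\lambda_0|^{-1}$, while $T=O(|\log|\lambda-\lambda_0||)$. Thus $Tb=o(\dot b)$.

From (\ref{volt}) we have $\partial_\lambda\tilde U=O(e^{-x})$. We differentiate the equation for $D$ and the identity $\mathcal I(U)=\mathcal I(\tilde U)$ with respect to $\lambda$. Using $D=O(b)$, and enlarging $X$ if necessary, we get
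\[
|\dot D'-\mathcal L\dot D|\lesssim e^{-x}|\dot D|+|b|\quad(0\le x\le T),\qquad
|\dot D_u|\lesssim|\dot D_s|+|\dot D_B|+|b|\quad(X\le x\le T).
\]
On bounded intervals $\dot D=\dot bV+o(\dot b)$. Gronwall's inequality for the $s$ and $B$ components gives $\dot D=O(\dot b)$ on $[0,T]$. As in Step 3 above, at $x=T$ we have
\[
\dot B=\Gamma\dot b\,e^{i\lambda T}+o(\dot b),\qquad \dot s=o(\dot b),\qquad \dot u=O(\dot b).
\]
Put $\mathsf h=|\dot b/b|+|\dot T|$. The total derivatives along the crossing satisfy
\[
\frac{d\log s}{d\lambda}=-\dot T+o(\mathsf h),\qquad
\frac{d\log B}{d\lambda}=\frac{\dot b}{b}+i\lambda\dot T+o(\mathsf h),\qquad
\frac{d\log(\bar us)}{d\lambda}=\frac{2\dot b}{b}+o(\mathsf h),
\]
where the last relation follows from $\mathcal I=0$. Since $|u|=|s|$, its real part gives $\dot T=-(\dot b/b)(1+o(1))$. Its imaginary part, with $2\theta=\arg u+\arg s$, gives $\dot\theta=o(\mathsf h)$. Therefore
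\[
\frac{d}{d\lambda}\arg\big(e^{-i\theta}B(T)\big)=-\lambda_0\frac{\dot b}{b}\,(1+o(1))\ne0 .
\]
As $B(T)\ne0$, every zero of $b^+=\im e^{-i\theta}B(T)$ near $\lambda_0$ is simple. $\square$

We fix this $\lambda_*$. Let $b_*(\lambda)$ be the defect of the corresponding crossing, and let $\varphi_*$ be the homoclinic profile at $\lambda_*$.

\subsection{Subsonic solitons}

Let $2<c<c_{\max}$, and let $b(\lambda,\delta)$ be the defect of the continuation of this crossing to (\ref{sys}). In (\ref{volt}) the $C$ component of $\mathcal F$ is $O(\delta^2)$, and by (\ref{K}) differentiating $e^{iK(x-y)}$ in $\lambda$ costs a factor $(x-y)/\delta$. Hence $C$, $C'$ and $\partial_\lambda C$ are $O(\delta)$ on any half line $x\le x_1$. The other components converge in $C^1$ to those of the limit system. Thus
\begin{equation}
b(\cdot,\delta)\to(b_*,0)\quad\text{in }C^1\text{ near }\lambda_*,\qquad\delta\to0 .
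\label{C1}
\end{equation}

Since the zero of $b_*$ is simple, $b_1$ vanishes on a continuous curve $\lambda=\lambda_1(\delta)\to\lambda_*$. On this curve there remains the phonon defect
\[
\mu(\delta)=b_2(\lambda_1(\delta),\delta)\to0 .
\]
If $\mu$ has zeros accumulating at $\delta=0$, they give the solitons of part (a) with $n_0=1$. We may therefore assume $\mu\ne0$ for all small $\delta>0$.

We double the pulse once more, in the thin region where the exciton defect is at most comparable to the phonon defect:
\[
\lambda=\lambda_1(\delta)+\frac{t\,\mu(\delta)}{b_*'(\lambda_*)},\qquad |t|\le t_0 .
\]
By (\ref{C1}), $b=\mu\,[(t,1)+o(1)]$ uniformly in $t$ as $\delta\to0$. Lemma 1(iii) and (\ref{K}) give
\begin{gather}
T+i\theta=-\log|\mu|-\tfrac12\log Q_0(\Gamma t,2)+\mathrm{const}+o(1),\label{T2}\\
\frac{b_1^+}{\mu}=t\,|\Gamma|\sin(\lambda T-\theta+\arg\Gamma)+o(1),\qquad
\frac{b_2^+}{\mu}=2\cos\frac{\lambda T}{\delta}+o(1).\label{two}
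\end{gather}
We shall keep the slow phase in the first expression within a fixed window while the fast phase in the second makes many turns.

Let $\Theta(\delta)$ be the value of $\lambda T$ at $t=0$. It is continuous and tends to infinity as $\delta\to0$. We also have $(\lambda-\lambda_1)T=O(\mu\log|\mu|)\to0$. By (\ref{T2}) we can fix $t_0>0$, then $\delta_0>0$, and a constant $\theta_0$ such that
\[
|\lambda T-\Theta(\delta)|\le0.1,\qquad|\theta-\theta_0|\le0.1\qquad(|t|\le t_0,\ 0<\delta\le\delta_0).
\]
Put $\Theta_j=2\pi j+\pi/2+\theta_0-\arg\Gamma$, with $j$ a large integer. Let $\delta_j^-$ be the largest $\delta\le\delta_0$ with $\Theta=\Theta_j+1$, and let $\delta_j^+$ be the smallest $\delta>\delta_j^-$ with $\Theta=\Theta_j-1$. Then $|\Theta-\Theta_j|\le1$ on $[\delta_j^-,\delta_j^+]$, and $\delta_j^+\to0$.

On the rectangle $[-t_0,t_0]\times[\delta_j^-,\delta_j^+]$ the sine in (\ref{two}) is at least $\cos1.2>1/3$. For large $j$ the continuous function $b_1^+/\mu$ is therefore negative on the side $t=-t_0$ and positive on the side $t=t_0$. Its zero set separates these sides, so it contains a connected set $\Sigma$ joining the other two sides. At the two ends of $\Sigma$,
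\[
\frac{\lambda T}{\delta}\ge\frac{\Theta_j+0.9}{\delta_j^+}\quad(\delta=\delta_j^-),\qquad
\frac{\lambda T}{\delta}\le\frac{\Theta_j-0.9}{\delta_j^+}\quad(\delta=\delta_j^+).
\]
The fast phase thus varies along $\Sigma$ by at least $1.8/\delta_j^+>2\pi$. By (\ref{two}), $b_2^+$ takes both signs on $\Sigma$, and so it vanishes at some point of $\Sigma$. At that point
\[
b_1^+=b_2^+=0 .
\]
We have obtained a soliton for every large $j$.

By the last assertion of Lemma 1, the scaled profile is $\varphi_*+o(1)$ and is $O(e^{-|x|})$ for $x\le T$. Reflection about $T$ supplies the second copy, so $n_0=2$. The formula for $v$ in (\ref{asym}) follows from (\ref{speed}). Since $\mathcal N$ is conserved, it equals its time average $\int|\phi|^2d\xi$. Dominated convergence gives $\mathcal N=a^2|\epsilon|^{-1}(n_0\|\varphi_*\|_{L^2}^2+o(1))$ for either value of $n_0$. This proves part (a).

\subsection{Supersonic solitons}

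For $0<c<2$ there is no resonant phonon and $m_0<0$, so we take $\epsilon<0$. System (\ref{sys}) is now a regular $O(\epsilon)$ perturbation of the limit system, and its scalar defect converges to $b_*$ in $C^1$. The simple zero $\lambda_*$ continues to a continuous curve $\lambda(\epsilon)$. This gives a soliton for every small $\epsilon<0$, and (\ref{asym}) follows as before with $n_0=1$. Both $v$ and $\mathcal N$ are continuous in $\epsilon$, so they fill the stated intervals. Theorem 1 is proved.

\section{Conclusions}

Localized travelling excitations, obtained in \cite{AGSV} from a truncated continuum equation, exist as exact finite energy solutions of the molecular chain itself. This holds for every value of the saturation parameter $g$, including the standard Davydov--Scott model. The solitons found here are bound states of several humps, spaced so that the waves emitted by the humps cancel. In the subsonic case the exciton radiation and the phonon radiation cancel at the same time.

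The sound velocity does not limit solitons on the lattice. Above it the effective nonlinearity changes sign, but so does the exciton dispersion when $q>\pi/2$. Part (b) gives solitons with $v/c$ close to $2/c$, which is arbitrarily large in soft chains. The bonds are harmonic, so this mechanism differs from that of the supersonic solitons of anharmonic chains \cite{DZ}.

The theorem has limits. It concerns small $\mathcal N=\chi^2/(wJ)$, and in the subsonic case it provides a sequence of such values. It covers the $\alpha$-helix ratio of velocities, but it does not say that the measured coupling ($\mathcal N\approx0.6$ for $\chi=35$ pN) belongs to that sequence. For $c>c_{\max}$ further phonons are resonant, and the conditions outnumber the two free parameters. We have not addressed the stability of these solitons, nor the bubbles and kinks of \cite{AGSV} on a nonzero background.

\begin{thebibliography}{99}
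\bibitem{DK} A. S. Davydov and N. I. Kislukha, Phys. Status Solidi B \textbf{59}, 465 (1973).
\bibitem{Scott} A. C. Scott, Phys. Rep. \textbf{217}, 1 (1992).
\bibitem{AGSV} M. Aguero, R. Garc\'{\i}a-Salcedo, J. Socorro and E. Villagran, \emph{Soliton structures in a molecular chain model with saturation}, arXiv preprint (April 2008).
\bibitem{CCV} L. A. Cisneros-Ake, L. Cruzeiro and M. G. Velarde, Physica D \textbf{306}, 82 (2015).
\bibitem{LeM} B. LeMesurier, arXiv:1301.2996.
\bibitem{PR} D. E. Pelinovsky and V. M. Rothos, Physica D \textbf{202}, 16 (2005).
\bibitem{WCL} P. K. A. Wai, H. H. Chen and Y. C. Lee, Phys. Rev. A \textbf{41}, 426 (1990).
\bibitem{Klauder} M. Klauder, E. W. Laedke, K. H. Spatschek and S. K. Turitsyn, Phys. Rev. E \textbf{47}, R3844 (1993).
\bibitem{CA} D. C. Calvo and T. R. Akylas, Physica D \textbf{101}, 270 (1997).
\bibitem{MCKC} T. R. O. Melvin, A. R. Champneys, P. G. Kevrekidis and J. Cuevas, Phys. Rev. Lett. \textbf{97}, 124101 (2006).
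\bibitem{OB} O. F. Oxtoby and I. V. Barashenkov, Phys. Rev. E \textbf{76}, 036603 (2007).
\bibitem{PMC} D. E. Pelinovsky, T. R. O. Melvin and A. R. Champneys, Physica D \textbf{236}, 22 (2007).
\bibitem{MHO} A. Mielke, P. Holmes and O. O'Reilly, J. Dynam. Differential Equations \textbf{4}, 95 (1992).
\bibitem{JBL} T. J\'ez\'equel, P. Bernard and E. Lombardi, arXiv:1401.1509.
\bibitem{BGP} I. Baldom\'a, M. Guardia and D. E. Pelinovsky, arXiv:2412.01563.
\bibitem{BGLP} R. Barrio, V. Gelfreich, J. T. L\'azaro and J. R. Pacha, arXiv:2611.18102.
\bibitem{GG} D. D. Georgiev and J. F. Glazebrook, arXiv:2006.16798.
\bibitem{IK} G. Iooss and K. Kirchg\"assner, Commun. Math. Phys. \textbf{211}, 439 (2000).
\bibitem{FS} G. Faye and A. Scheel, Trans. Amer. Math. Soc. \textbf{370}, 5843 (2018).
\bibitem{VvG} A. Vanderbauwhede and S. A. van Gils, J. Funct. Anal. \textbf{72}, 209 (1987).
\bibitem{Bern} S. N. Bernstein, \emph{Sur l'ordre de la meilleure approximation des fonctions continues par des polyn\^omes de degr\'e donn\'e} (Brussels, 1912); see also J. Siciak, Ann. Polon. Math. \textbf{22}, 145 (1969).
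\bibitem{DZ} A. S. Davydov and A. V. Zolotariuk, Phys. Scr. \textbf{30}, 426 (1984).
\end{thebibliography}

\end{document}
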